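\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\RBMO}{\operatorname{RBMO}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Wavelets for non-doubling measures]{Orthonormal bases of regular wavelets for non-doubling measures}
\author{Claude}
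\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using products of local reflections, we construct an orthonormal basis of H\"older-continuous, boundedly supported wavelets for every Borel measure that is finite on the bounded sets of a geometrically doubling metric space. The basis obeys Calder\'on--Zygmund size and H\"ormander estimates and is unconditional in $L^p$, $1<p<\infty$, with constants independent of the measure. The same method settles the endpoint question for non-atomic upper doubling measures: the Hardy space $H^1(\mu)$ of Tolsa has an unconditional basis if and only if the potential of $\mu$ is infinite almost everywhere. In that case $\RBMO(\mu)$ is characterized by a Carleson condition on the coefficients in an orthonormal wavelet basis.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: to construct regular orthonormal wavelets for a measure that satisfies no doubling condition, and to determine when wavelets can describe the endpoint spaces $H^1(\mu)$ and $\RBMO(\mu)$ of non-homogeneous analysis. To our knowledge, both results are new already for measures on the real line.

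Auscher and Hyt\"onen \cite{AH} built H\"older-continuous orthonormal wavelets in every space of homogeneous type, and used them to describe $L^p$ and BMO. Hyt\"onen and Tapiola \cite{HT} then reached every H\"older exponent below one in metric spaces. In both works the splines depend only on the distance, and doubling is what makes them a Riesz basis. Much of Calder\'on--Zygmund theory survives without doubling \cite{Hy,NTV,T1}, but the introduction of \cite{AH} leaves it open whether a wavelet theory is possible there at all.

Two substitutes have been in use. Haar systems are orthonormal, and unconditional in $L^p$ for every measure \cite{GS}, but they are discontinuous. They lead to martingale BMO spaces, which are related to $\RBMO$ by inclusion \cite{CP} or by finite intersection \cite{Co}. Tolsa's Littlewood--Paley decomposition \cite{T2} has regular kernels, but it is redundant and does not provide a basis.

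Our first result, Theorem~\ref{thm:main}, is that regular wavelets exist for \emph{every} measure. Their shape has to differ from the classical one. For a unit mass at $0$ and a small mass $\eps$ at $1$, the normalized function of mean zero has size $\eps^{-1/2}$ at $1$ and $\eps^{1/2}$ at $0$: it is a bump, compensated by a low tail on a heavier set. In general our wavelets are finite sums
\begin{equation*}
 \psi=\mu(B_0)^{1/2}\sum_{j\geq0}p_j\frac{h_j}{\mu(B_j)},\qquad p_0=1,\quad p_j\geq0,\quad\sum_{j\geq1}p_j\leq1,
\end{equation*}
of normalized H\"older bumps $h_j$ on concentric doubling balls $B_j$. They satisfy
\begin{equation*}
 \sum_\psi|\psi(x)\psi(y)|\leq\frac{C}{\mu(B(x,d(x,y)))},\qquad
 \int_{d(x,y)\geq2d(x,x')}\sum_\psi|\psi(x)-\psi(x')||\psi(y)|\ud\mu(y)\leq C.
\end{equation*}
The second estimate fails for the Haar system even with Lebesgue measure. If $\mu$ is doubling, each $\psi$ is a single bump, so this special case also has the bounded supports asked for in \cite{AH,HT}.

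The second result concerns the endpoints. In Tolsa's setting, where $\mu(B(x,r))\leq r^n$ on $\R^d$, Theorem~\ref{thm:H1} says that
\begin{equation*}
 H^1(\mu)\text{ has an unconditional basis}\quad\Longleftrightarrow\quad
 \int_{B(x,1)}\frac{\mathrm{d}\mu(y)}{|x-y|^n}=\infty\ \text{ for $\mu$-a.e. }x.
\end{equation*}
Under this condition, Theorem~\ref{thm:RBMO} gives an orthonormal wavelet basis that identifies $\RBMO(\mu)$ with a space of Carleson sequences. The condition holds whenever $\mu$ has positive upper $n$-density almost everywhere. Examples are Lebesgue measure on an arbitrary set of positive measure, and length on any Borel set on which it has linear growth. For Lebesgue measure, the existence of an unconditional basis of $H^1$ is due to Maurey \cite{Ma}, with explicit bases by Carleson \cite{Ca} and Wojtaszczyk \cite{Wo}. Spaces of homogeneous type were treated by M\"uller \cite{Mu}.

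The two results use two different bases. The regularity of the second is measured against generations adapted to the measure, and we do not claim H\"older continuity in the original distance for it. Atoms are allowed in the first result but not in the second.

Let us describe the method. We do not orthogonalize a given family of splines. We coarsen the measure instead, by moving its mass in stages to points around which it is doubling. Mass that is far from such points waits for a later stage. This produces atomic measures $\nu_k$. A product of boundedly many layers of local reflections gives an isometry $L^2(\nu_k)\to L^2(\nu_{k+1})$ that fixes constants, with bounds independent of the ratio of consecutive scales. When this ratio is small, the infinite composition of these isometries converges, and its range consists of regular functions.

Several ingredients are borrowed. Products of elementary orthogonal maps are classical in the design of filter banks \cite{Va}. Skipping non-doubling scales is the principle of \cite{CP,DM,T1}. Generations defined by a potential come from \cite{T2}, and the decomposition in Section~\ref{sec:Lp} is a variant of the one in \cite{T3}.

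\subsection*{About notation}
We write $V(x,r):=\mu(B(x,r))$. Balls are open and come with a centre and a radius. The symbols $\lesssim$ and $\eqsim$ hide constants whose dependence is indicated in each section. Functions are real-valued, and $\supp\psi\subseteq B$ means that $\psi=0$ almost everywhere outside $B$.

\section{Preliminaries on doubling points}

\subsection*{General assumptions}
Throughout, $(X,d)$ is a metric space in which every ball is covered by $N$ balls of half the radius, and $\mu$ is a non-zero Borel measure, finite on bounded sets. Then Lipschitz functions of bounded support are dense in $L^p(\mu)$ for $1\leq p<\infty$. Let $N_\Lambda$ be a number of balls of radius $s/2$ that suffices to cover any ball of radius $\Lambda s$, and let $E^t$ denote the $t$-neighbourhood of $E$.

\begin{lemma}\label{lem:average}
For all Borel sets $E$, all $s>0$ and $\Lambda\geq1$,
\begin{equation*}
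 \int_E\frac{V(x,\Lambda s)}{V(x,s)}\ud\mu(x)\leq N_\Lambda\,\mu(E^{\Lambda s}).
\end{equation*}
If $s_k\to0$, then $\liminf_kV(x,\Lambda s_k)/V(x,s_k)\leq N_\Lambda$ for almost every $x$.
\end{lemma}

\begin{proof}
The integral of $1/V(x,s)$ over a ball of radius $s/2$ is at most one. Hence its integral over $B(y,\Lambda s)$ is at most $N_\Lambda$, and Fubini's theorem gives the inequality. By Fatou's lemma, the integral of the lower limit over any bounded closed set $E$ is at most $N_\Lambda\mu(E)$. Inner regularity gives the second claim.
\end{proof}

For a constant $\beta$, we consider the points that are doubling at all scales below $r$:
\begin{equation*}
 G(r):=\{y:0<V(y,2s)\leq\beta V(y,s)\text{ for all }0<s\leq r\}.
\end{equation*}
One doubling ball is enough to produce such a point.

\begin{lemma}\label{lem:point}
Let $X$ be complete and $D_0\geq8N_4$. There is $\beta=\beta(N,D_0)$ such that, if $\Lambda\geq4$ and $0<V(x,\Lambda r)\leq D_0V(x,r)$, then $B(x,3r)$ meets $G(\Lambda r/8)$.
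\end{lemma}

\begin{proof}
Fix an integer $m$ with $2^m>D_0$, and put $\tau:=1/(4m)\leq1/12$ and $s:=\tau r$. One of the radii $t=r+4si$, $0\leq i<m$, satisfies $V(x,t+4s)\leq2V(x,t)$. Let $E:=B(x,t)$. By Lemma~\ref{lem:average}, the points $z\in E$ with $V(z,4s)>D_0V(z,s)$ have measure at most $\mu(E)/4$. Covering $E$ by balls of radius $s/2$, we see that the same holds for the points with $V(z,s)<c\mu(E)$, if $c=c(N,D_0)$ is small. So there is $x_1\in B(x,2r)$ with
\begin{equation*}
 V(x_1,4\tau r)\leq D_0V(x_1,\tau r),\qquad V(x_1,\tau r)\geq cV(x,r).
\end{equation*}
This step used only $V(x,4r)\leq D_0V(x,r)$, so it can be iterated. We get points $x_0=x,x_1,x_2,\ldots$ converging to some $y$, with $d(x_j,y)<3\tau^jr$. Then
\begin{equation*}
 V(y,\tau^jr)\leq D_0V(x_j,\tau^jr)\leq D_0c^{-3}V(x_{j+3},\tau^{j+3}r)\leq D_0c^{-3}V(y,\tau^{j+2}r),
\end{equation*}
which is the doubling property at radii up to $r/2$. For radii between $r/2$ and $\Lambda r/8$, use $V(y,\Lambda r/4)\leq D_0V(x,r)\leq D_0c^{-1}V(y,r/2)$.
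\end{proof}

\section{Construction of the refinement operators}\label{sec:refine}

This section and the next serve both bases, so the length scales are allowed to vary from point to point. On a first reading they may be taken constant. Implicit constants depend only on the numbers $M$ and $\Gamma$ below.

\subsection*{Systems of nodes}
The generation $k$ runs either over $\Z$ or over the integers $k\geq k_0$. We are given positive $1$-Lipschitz functions $\rho_k,\sigma_k$ on $X$ and numbers $\eps_k\leq\eps\leq1/20$ with
\begin{equation*}
 \sigma_k\leq\rho_k,\qquad\rho_{k+1}\leq\eps_k\sigma_k.
\end{equation*}
We write $B_k(x):=B(x,\rho_k(x)/2)$.

\begin{definition}
A \emph{system of nodes} consists of disjoint countable sets $\A_k$ and, for each $\alpha\in\A_k$, a point $x_\alpha$, a radius $r_\alpha$ and a function $\theta_\alpha:X\to[0,1]$, with the following properties.
\begin{enumerate}
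\item[(N1)] $\theta_\alpha$ vanishes outside $B(x_\alpha,4r_\alpha)$, equals $1$ on the \emph{core} $B(x_\alpha,r_\alpha/4)$, and vanishes on the cores of the other nodes in $\A_k$.
\item[(N2)] $\A_k$ is coloured with $M$ colours, and $\theta_\alpha\theta_\gamma=0$ for distinct nodes of the same colour.
\item[(N3)] $\sigma_k(x_\alpha)\leq r_\alpha\leq\rho_k(x_\alpha)/(100M)$, and $|\theta_\alpha(x)-\theta_\alpha(y)|\leq4d(x,y)/\sigma_k(x)$.
\item[(N4)] $0<V(x_\alpha,10r_\alpha)\leq\Gamma V(x_\alpha,r_\alpha/32)$.
\item[(N5)] Put $u_k:=\prod_{\alpha\in\A_k}(1-\theta_\alpha)$ and $\Theta_k:=1-u_k$. For almost every $x$, there are arbitrarily large $k$ such that $u_k=0$ near $x$. If there is no first generation, there is a point $x_0$ such that $u_k=0$ on $B_{k+1}(x_0)$ for a sequence of $k\to-\infty$.
\end{enumerate}
\end{definition}

We record two geometric facts. For $\alpha\in\A_k$ we have $\rho_{k+1}(x)\leq\eps(r_\alpha+d(x,x_\alpha))$, and hence
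\begin{equation}\label{eq:meet}
 B_{k+1}(x)\cap B(x_\alpha,4r_\alpha)\neq\varnothing\quad\Longrightarrow\quad B_{k+1}(x)\subseteq B(x_\alpha,5r_\alpha),\quad\tfrac16\sigma_k(x)\leq r_\alpha\leq\rho_k(x).
\end{equation}
By geometric doubling and the disjointness of the cores, this happens for only finitely many $\alpha$.

Next, a \emph{step} is a move between two points of one ball $B(x_\alpha,4r_\alpha)$, $\alpha\in\A_k$. A step from $z$ has length at most $\rho_k(z)/(12M)$. Since $(1+\frac1{12M})^{M+1}<\frac65$,
\begin{equation}\label{eq:steps}
 \text{any }M+1\text{ steps from $y$ stay in }B(y,\rho_k(y)/5).
\end{equation}

\subsection*{Infinite products of local operators}
Let $\Lc_k$ be the space of functions that are Lipschitz on each ball $B_k(x)$, and put
\begin{equation*}
 [F]_{k,x}:=\rho_k(x)\Lip\big(F|_{B_k(x)}\big),\qquad[F]_k:=\sup_x[F]_{k,x}.
\end{equation*}
A function $f$ is \emph{attached} to $\alpha\in\A_k$ if $|f|\lesssim\theta_\alpha$ and its Lipschitz constant on each $B_{k+1}(x)$ is $\lesssim1/\sigma_k(x)$. By (N3) and \eqref{eq:meet}, this applies to $\theta_\alpha$ and to
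\begin{equation*}
 \chi_\alpha:=\big(1-8d(\cdot,x_\alpha)/r_\alpha\big)_+.
\end{equation*}
We call a linear operator $T_k$ \emph{local of generation $k$} if $T_k1=1$ and
\begin{equation*}
 T_kF=u_k^eF+\sum_{\alpha\in\A_k}\big(z_\alpha(F)f_\alpha+z_\alpha'(F)f_\alpha'\big),
\end{equation*}
where $e\in\{1,2\}$, the functions $f_\alpha,f_\alpha'$ are attached to $\alpha$, and the linear functionals satisfy
\begin{equation*}
 |z_\alpha(F)|+|z_\alpha'(F)|\lesssim\sup_{B(y,\rho_k(y)/5)}|F|\qquad\text{whenever }\theta_\alpha(y)\neq0.
\end{equation*}

\begin{lemma}\label{lem:product}
Let $T_k$ be local of generation $k$ for each $k$. There is a constant $C_0$, independent of $\eps$, such that the following holds if $C_0\eps\leq1/4$. For $F\in\Lc_k$, the functions $F_l:=T_{l-1}\cdots T_kF$ satisfy
\begin{equation*}
 [F_l]_{l,x}\leq q_{k,l}[F]_{k,x},\qquad q_{k,l}:=\prod_{k\leq i<l}C_0\eps_i\leq4^{k-l},
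\end{equation*}
and converge pointwise to a function $F_\infty$ with
\begin{align}
 |F_\infty(x)-F(x)|&\lesssim\Theta_k^*(x)[F]_{k,x},\qquad\Theta_k^*:=\sum_{i\geq k}4^{k-i}\Theta_i,\label{eq:close}\\
 |F_\infty(x)-F_\infty(y)|&\lesssim q_{k,l}[F]_k,\qquad y\in B_l(x),\ l\geq k.\label{eq:osc}
\end{align}
For $l>k$, the restriction of $F_l$ to $B_l(x)$ depends only on the restriction of $F$ to $B(x,\rho_k(x)/4)$, and so does $F_\infty(x)$.
\end{lemma}

\begin{proof}
If $y\in B_{k+1}(x)$, then $B(y,\rho_k(y)/5)\subseteq B(x,\rho_k(x)/4)$. This gives the last assertion by induction. To estimate $T_kF$ on $B_{k+1}(x)$ we may assume $F(x)=0$, since $T_k1=1$. Then $|F|\leq[F]_{k,x}$ on $B_k(x)$, so all relevant coefficients are $\lesssim[F]_{k,x}$. At most $M$ nodes contribute at any point, and $\theta_\alpha\leq\Theta_k$. Therefore
\begin{equation*}
 |T_kF(x)-F(x)|\lesssim\Theta_k(x)[F]_{k,x},\qquad\Lip\big(T_kF|_{B_{k+1}(x)}\big)\leq C_0\frac{[F]_{k,x}}{\sigma_k(x)}.
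\end{equation*}
The second bound says that $[T_kF]_{k+1,x}\leq C_0\eps_k[F]_{k,x}$. Iterating it and summing the first bound gives convergence and \eqref{eq:close}. For \eqref{eq:osc}, apply \eqref{eq:close} to $F_l$ at $x$ and at $y$.
\end{proof}

We use the lemma for two families of operators, and \textbf{assume from now on that $C_0\eps\leq1/4$ for both}.

\subsection*{Coarsening the measure}
Fix $k$, and let $u^{(i)}$ be the product of $1-\theta_\alpha$ over the nodes of $\A_k$ with colour at most $i$. Thus $u^{(0)}=1$ and $u^{(M)}=u_k$. For $\alpha$ of colour $i$, set
\begin{equation*}
 \pi_\alpha:=(2\theta_\alpha-\theta_\alpha^2)(u^{(i-1)})^2,\qquad\Pi_kF:=u_k^2F+\sum_{\alpha\in\A_k}F(x_\alpha)\pi_\alpha.
\end{equation*}
By telescoping, $\sum_\alpha\pi_\alpha=1-u_k^2$. So $\Pi_k$ is positive and local of generation $k$. Let $I_kF$ be the limit from Lemma~\ref{lem:product}. Its value at $x$ lies between the infimum and the supremum of $F$ on $B_k(x)$. For $a\in\A_l$ and $k\leq l$, we define
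\begin{equation*}
 m_a:=\int I_{l+1}\pi_a\ud\mu,\qquad c_k(a):=\prod_{k\leq j<l}u_j(x_a),\qquad\nu_k:=\sum_{l\geq k}\sum_{a\in\A_l}c_k(a)^2m_a\delta_{x_a}.
\end{equation*}
We say that $a\in\A_l$ is \emph{alive} at $k\leq l$ if $c_k(a)>0$. Nodes alive at $k$ have distinct points $x_a$, because $u_l$ vanishes on the cores of generation $l$. By definition,
\begin{equation}\label{eq:recursion}
 \nu_k=u_k^2\nu_{k+1}+\sum_{\alpha\in\A_k}m_\alpha\delta_{x_\alpha}.
\end{equation}

\begin{lemma}\label{lem:mass}
For $0\leq F\in\Lc_k$ we have $\int F\ud\nu_k=\int I_kF\ud\mu$. The measure $\nu_k$ is finite on bounded sets, and for $\alpha\in\A_k$,
\begin{equation*}
 m_\alpha=\int\pi_\alpha\ud\nu_{k+1}\eqsim\int\theta_\alpha\ud\nu_{k+1}\eqsim\int\chi_\alpha^2\ud\nu_{k+1}\eqsim V(x_\alpha,r_\alpha).
\end{equation*}
\end{lemma}

\begin{proof}
From $I_l=I_{l+1}\Pi_l$ we get, by induction on $n$,
\begin{equation*}
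 I_kF=\sum_{k\leq l<n}\sum_{a\in\A_l}c_k(a)^2F(x_a)I_{l+1}\pi_a+I_n(u_k^2\cdots u_{n-1}^2F).
\end{equation*}
The sums are finite at each point. By (N5), at almost every point the last term vanishes for all large $n$. Monotone convergence gives the identity. If $F$ is bounded with bounded support, so is $I_kF$, since $\rho_k$ is $1$-Lipschitz. Thus $\nu_k$ is finite on bounded sets.

Finally, $\chi_\alpha^2\leq\pi_\alpha\leq2\theta_\alpha$. By \eqref{eq:meet}, $I_{k+1}\theta_\alpha\leq1_{B(x_\alpha,5r_\alpha)}$. If $x\in B(x_\alpha,r_\alpha/32)$, then $\chi_\alpha\geq1/2$ on $B_{k+1}(x)$, so $I_{k+1}(\chi_\alpha^2)(x)\geq1/4$. Now use (N4).
\end{proof}

\subsection*{Reflections}
We keep $k$ fixed, and take norms and inner products in $L^2(\nu_{k+1})$. For $\alpha$ of colour $i$, put
\begin{equation*}
 t_\alpha:=\frac{\sqrt{m_\alpha}}{\|\chi_\alpha\|_2}\eqsim1,\qquad w_\alpha:=\theta_\alpha u^{(i-1)}+t_\alpha\chi_\alpha.
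\end{equation*}
Then $w_\alpha$ is attached to $\alpha$, and $\|w_\alpha\|_2^2\eqsim\|w_\alpha\|_1\eqsim m_\alpha$. The $w_\alpha$ of one colour have disjoint supports, so the operators
\begin{equation*}
 R_ig:=g-2\sum_{\alpha\text{ of colour }i}\frac{\pair{g}{w_\alpha}}{\|w_\alpha\|_2^2}w_\alpha,\qquad H_k:=R_1R_2\cdots R_M
\end{equation*}
are unitary. The same formulas act on every $g$ that is integrable on bounded sets. Applying the $M$ factors one at a time, we find that $H_kg=g+\sum_\alpha z_\alpha w_\alpha$, where
\begin{equation}\label{eq:coeff}
 \sum_\alpha|z_\alpha|m_\alpha\lesssim\int\Theta_k|g|\ud\nu_{k+1},\qquad|z_\alpha|\lesssim\frac{\|g\|_2}{\sqrt{m_\alpha}},\qquad|z_\alpha|\lesssim\sup|g|.
\end{equation}
If $\theta_\alpha(y)\neq0$, then $z_\alpha$ depends only on the values of $g$ within $M$ steps of $y$.

The \textbf{refinement operator} is
\begin{equation}\label{eq:S}
 S_kF:=H_k\Big(u_kF-\sum_{\alpha\in\A_k}t_\alpha F(x_\alpha)\chi_\alpha\Big).
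\end{equation}

\begin{proposition}\label{prop:S}
The operator $S_k$ is local of generation $k$, and it is an isometry from $L^2(\nu_k)$ into $L^2(\nu_{k+1})$. For integrable $g$ and $F$,
\begin{equation}\label{eq:integral}
 \int H_kg\ud\nu_{k+1}=\int g\Big(u_k-\sum_\alpha t_\alpha\chi_\alpha\Big)\ud\nu_{k+1},\qquad\int S_kF\ud\nu_{k+1}=\int F\ud\nu_k.
\end{equation}
\end{proposition}

\begin{proof}
The terms inside the parentheses in \eqref{eq:S} have disjoint supports, and $t_\alpha^2\|\chi_\alpha\|_2^2=m_\alpha$. So the isometry follows from \eqref{eq:recursion}.

Let $v_i:=u^{(i)}-\sum t_\alpha\chi_\alpha$, the sum being over the colours at most $i$. Then $v_0=1$, and $v_{i-1}-v_i$ is the sum of the $w_\alpha$ of colour $i$. For such $\alpha$, we have $v_{i-1}=u^{(i-1)}$ where $w_\alpha\neq0$, and $u^{(i-1)}=\theta_\alpha=1$ where $\chi_\alpha\neq0$. Hence
\begin{equation*}
 2\pair{v_{i-1}}{w_\alpha}-\|w_\alpha\|_2^2=\int\pi_\alpha\ud\nu_{k+1}-t_\alpha^2\|\chi_\alpha\|_2^2=0.
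\end{equation*}
This means that $R_i$ exchanges $v_{i-1}$ and $v_i$. In particular $S_k1=H_kv_M=1$, and locality follows from \eqref{eq:steps} and \eqref{eq:coeff}. By symmetry, $\pair{R_ig}{v_{i-1}}=\pair{g}{v_i}$, which gives the first formula in \eqref{eq:integral}. The second follows from it and \eqref{eq:recursion}.
\end{proof}

\section{Multiresolution analysis}

Let $J_kF:=\lim_{l}S_l\cdots S_kF$ be the limit from Lemma~\ref{lem:product}. A node $a$ \emph{dies} at $k$ if it is alive at $k+1$ and $u_k(x_a)=0$. We then choose one $\alpha\in\A_k$ with $\theta_\alpha(x_a)=1$, and call $a$ a \emph{child} of $\alpha$. Every node alive at $k+1$ with its point in the core of $\alpha$ is a child of $\alpha$. Let $Y_\alpha\subseteq L^2(\nu_{k+1})$ consist of the functions that are carried by the children of $\alpha$ and are orthogonal to $\chi_\alpha$.

\begin{theorem}\label{thm:MRA}
The map $J_k$, defined on bounded functions of bounded support with $[F]_k<\infty$, extends to an isometry of $L^2(\nu_k)$ onto a subspace $\mathcal V_k$ of $L^2(\mu)$. These subspaces increase, their union is dense, and
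\begin{equation*}
 \mathcal W_k:=\mathcal V_{k+1}\ominus\mathcal V_k=\bigoplus_{\alpha\in\A_k}J_{k+1}H_kY_\alpha.
\end{equation*}
The functions in each $J_{k+1}H_kY_\alpha$ have bounded support and vanishing integral. If there is no first generation, $\bigcap_k\mathcal V_k$ consists of the constants that belong to $L^2(\mu)$.
\end{theorem}

\begin{proof}
\emph{The isometry.} With $F_l=S_{l-1}\cdots S_kF$, Proposition~\ref{prop:S} and Lemma~\ref{lem:mass} give
\begin{equation*}
 \int F^2\ud\nu_k=\int F_l^2\ud\nu_l=\int I_l(F_l^2)\ud\mu.
\end{equation*}
By Lemma~\ref{lem:product}, the last integrands are uniformly bounded, vanish outside a fixed bounded set, and converge to $(J_kF)^2$. So $J_k$ is isometric. In the same way $\int J_kF\ud\mu=\int F\ud\nu_k$.

A function $F\in L^2(\nu_k)$ carried by a set $E$ can be approximated by Lipschitz functions supported arbitrarily close to $E$. Hence $J_kF=0$ almost everywhere on $\{x:d(x,E)>\rho_k(x)/4\}$, and the identity for the integrals persists if $E$ is bounded.

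\emph{The spaces $\mathcal W_k$.} We have $J_k=J_{k+1}S_k$, so the spaces increase. By \eqref{eq:S}, the range of $H_k^{-1}S_k$ is the closed span of the $\chi_\alpha$ and of the functions carried by $\{u_k>0\}$. Its orthogonal complement is $\bigoplus_\alpha Y_\alpha$. The integrals vanish by \eqref{eq:integral}.

\emph{The union.} If $F$ is Lipschitz with bounded support, then $[F]_k\to0$ as $k\to\infty$. By \eqref{eq:close}, $J_kF\to F$ uniformly, with supports in a fixed bounded set.

\emph{The intersection.} Let $f\in\bigcap_k\mathcal V_k$. Take $k$ with $u_k=0$ on $B_{k+1}(x_0)$, and write $f=J_{k+1}S_kF$. On this ball, $S_kF$ agrees with a combination $g$ of the $w_\alpha$ and $\chi_\alpha$ for which \eqref{eq:meet} applies at $x_0$. By \eqref{eq:coeff} and \eqref{eq:meet}, the coefficients are
\begin{equation*}
 \lesssim\|f\|_2m_\alpha^{-1/2}\lesssim\|f\|_2\,\mu(B_{k+1}(x_0))^{-1/2}.
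\end{equation*}
By locality, $f=J_{k+1}g$ almost everywhere on $B_{k+2}(x_0)$. By \eqref{eq:osc}, the essential oscillation of $f$ on a fixed ball $B_l(x_0)$ is at most a constant times $4^{k-l}$ times the displayed bound. Letting $k\to-\infty$ shows that $f$ is constant. Conversely, a constant in $L^2(\mu)$ is orthogonal to all $\mathcal W_k$.
\end{proof}

\section{Regular wavelets}\label{sec:wavelets}

We come to the first main result. Completeness of $X$ is no restriction: one can push $\mu$ forward to the completion, and restrict the resulting basis to $X$. For a constant $D$ to be fixed, we call a ball $B$ \emph{doubling} if $0<\mu(30B)\leq D\mu(B)$, and we put
\begin{equation*}
 V^*(x,r):=\inf\{V(x,s):s\geq r,\ B(x,s)\text{ is doubling}\}\geq V(x,r),\qquad\inf\varnothing:=\infty.
\end{equation*}

\begin{theorem}\label{thm:main}
Let $X$ be a complete geometrically doubling metric space, let $\mu\neq0$ be any Borel measure that is finite on bounded sets, and let $0<\eta<1$. There are constants $C,D$, depending only on $N$ and $\eta$, and an orthonormal basis $\Psi$ of $L^2(\mu)$ with the following properties.
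\begin{enumerate}
\item[(i)] Each $\psi\in\Psi$ is a finite sum $\psi=\mu(B_0)^{1/2}\sum_{j\geq0}p_jh_j/\mu(B_j)$. Here $B_0\subseteq B_1\subseteq\cdots$ are concentric doubling balls, $p_0=1$, $p_j\geq0$, $\sum_{j\geq1}p_j\leq1$, and
\begin{equation*}
 |h_j|\leq C1_{B_j},\qquad|h_j(x)-h_j(y)|\leq C\Big(\frac{d(x,y)}{r(B_j)}\Big)^\eta.
\end{equation*}
\item[(ii)] For $x\neq y$, $\ \sum_\psi|\psi(x)\psi(y)|\leq C/V^*(x,d(x,y))$.
\item[(iii)] For $x\neq x'$, $\ \int_{d(x,y)\geq2d(x,x')}\sum_\psi|\psi(x)-\psi(x')||\psi(y)|\ud\mu(y)\leq C$.
\end{enumerate}
If $V(x_0,R)=O(R^n)$ as $R\to\infty$, we can arrange in addition, with constants also depending on $n$, that every $\psi$ has vanishing integral. In that version, a constant function has to be added to the basis when $\mu(X)<\infty$.
\end{theorem}

The growth condition holds for all finite measures and all upper doubling measures. We construct $\Psi$ and prove (i) here. Properties (ii) and (iii) are proved in the next section.

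\subsection*{Choice of the nodes}
Let $M=M(N)$ be so large that any $r$-separated set can be coloured with $M$ colours, points of one colour being $8r$-separated. Put $\Lambda:=24\cdot10^5M$. Fix $D_0>8N_\Lambda$, and also $D_0>\Lambda^n$ under the growth condition. Take $\beta$ from Lemma~\ref{lem:point}.

For a small $\delta$, we choose radii with $\delta^2\leq r_{k+1}/r_k\leq\delta$, $k\in\Z$. In the general case we take $r_k=\delta^k$ and use only the generations $k\geq0$. Under the growth condition we use all generations. There are then arbitrarily large $r$ with $0<V(x_0,\Lambda r)\leq D_0V(x_0,r)$, and we arrange that $r_k/3$ is such a radius for a sequence of $k\to-\infty$.

Set $\sigma_k:=r_k$ and $\rho_k:=100Mr_k$. Let $\{x_\alpha\}_{\alpha\in\A_k}$ be a maximal $r_k$-separated subset of $G(1000\rho_k)$, let $r_\alpha:=r_k$, and define
\begin{equation*}
 C_\alpha:=B(x_\alpha,3r_k)\setminus\bigcup_{\gamma\in\A_k\setminus\{\alpha\}}B(x_\gamma,r_k/2),\qquad\theta_\alpha:=\big(1-4d(\cdot,C_\alpha)/r_k\big)_+.
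\end{equation*}
Then (N1)--(N4) hold with $\Gamma=\beta^9$, and $u_k=0$ on $\bigcup_\alpha C_\alpha=\bigcup_\alpha B(x_\alpha,3r_k)$. If $0<V(x,\Lambda r_k/3)\leq D_0V(x,r_k/3)$, Lemma~\ref{lem:point} provides a node within distance $2r_k$ of $x$, so that $u_k=0$ on $B(x,r_k)$. With Lemma~\ref{lem:average}, this gives (N5).

The numbers $M$, $\Gamma$ and $C_0$ do not depend on $\delta$, while $\eps_k=100Mr_{k+1}/r_k$. We fix $\delta$ so small that the requirements of Section~\ref{sec:refine} hold and $C_0\eps_k\leq(r_{k+1}/r_k)^\eta$. From now on constants may depend on $\delta$. Then \eqref{eq:osc} gives
\begin{equation}\label{eq:holder}
 |J_kF(x)-J_kF(y)|\lesssim\big(d(x,y)/r_k\big)^\eta[F]_k,\qquad d(x,y)<\rho_k/2.
\end{equation}
Since $u_l=0$ on the balls $B(x_\alpha,3r_l)$, $\alpha\in\A_l$, \emph{the nodes alive at any given $k$ have disjoint cores}.

\subsection*{Definition of the basis}
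The functions $e_a^k:=1_{\{x_a\}}/(c_k(a)\sqrt{m_a})$, with $a$ alive at $k$, form an orthonormal basis of $L^2(\nu_k)$. If $a\in\A_k$, then $e_a^k=\chi_a/\sqrt{m_a}$ in this space.

Let $\alpha\in\A_k$. Since $x_\alpha\in G(1000\rho_{k+1})$, there is $\alpha^*\in\A_{k+1}$ within distance $r_{k+1}$ of $x_\alpha$. It is a child of $\alpha$, which we call the \emph{pivot}, and $m_{\alpha^*}\eqsim m_\alpha$ by doubling at $x_\alpha$ and $x_{\alpha^*}$. Let $\hat\chi:=\chi_\alpha/\|\chi_\alpha\|_{L^2(\nu_{k+1})}$. The reflection that maps $e_{\alpha^*}^{k+1}$ to $-\hat\chi$ maps the basis vectors of the other children to an orthonormal basis of $Y_\alpha$, namely
\begin{equation}\label{eq:g}
 g_a:=e_a^{k+1}-\frac{\pair{e_a^{k+1}}{\hat\chi}}{1+\pair{e_{\alpha^*}^{k+1}}{\hat\chi}}\big(\hat\chi+e_{\alpha^*}^{k+1}\big).
\end{equation}
The \textbf{wavelets} are $\psi_a:=J_{k+1}H_kg_a$. If the generations start at $0$, we add $\psi_a:=J_0e_a^0$ for the nodes alive at $0$. By Theorem~\ref{thm:MRA}, this is an orthonormal basis with the asserted vanishing integrals.

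\subsection*{The shape of a wavelet}
Let $a\in\A_l$ index a basis function, and let $k$ be the generation at which $a$ dies, or $k=0$ for the added functions. Define
\begin{equation*}
 B_{a,j}:=B(x_a,\rho_j),\qquad p_{a,l}:=1,\qquad p_{a,j}:=c_{j+1}(a)\Theta_j(x_a)=c_{j+1}(a)-c_j(a)\quad(k\leq j<l),
\end{equation*}
and $p_{a,j}:=0$ otherwise. The sums telescope:
\begin{equation}\label{eq:telescope}
 \sum_{j\leq i}p_{a,j}\leq c_{i+1}(a)\leq1\qquad(i<l).
\end{equation}
If $p_{a,j}>0$, then $x_a$ is within $4r_j$ of a point of $G(1000\rho_j)$. So, for a suitable $D$,
\begin{equation}\label{eq:volumes}
 p_{a,j}>0,\ x\in3B_{a,j}\quad\Longrightarrow\quad B_{a,j}\text{ and }B(x,4\rho_j)\text{ are doubling, and }\mu(B_{a,j})\eqsim V_j(x),
\end{equation}
where $V_j(x):=V(x,4\rho_j)$. For the same reason, $m_\gamma\eqsim\mu(B_{a,j})$ for all $\gamma\in\A_j$ with $x_\gamma\in B_{a,j}$. The next lemma therefore proves (i).

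\begin{lemma}\label{lem:pieces}
We have $\psi_a=\sum_j\psi_{a,j}$ with $\psi_{a,j}=\sqrt{m_a}\,p_{a,j}h_{a,j}/\mu(B_{a,j})$, the sum being over the $j$ with $p_{a,j}>0$, where
\begin{equation*}
 |h_{a,j}|\lesssim\Theta_j^*1_{B_{a,j}},\qquad|h_{a,j}(x)-h_{a,j}(y)|\lesssim\big(d(x,y)/r_j\big)^\eta.
\end{equation*}
\end{lemma}

\begin{proof}
Call $F$ a $j$-bump if $|F|\lesssim\Theta_j$, $\Lip F\lesssim1/r_j$, and $F=0$ outside $B(x_a,\rho_j/5)$. By \eqref{eq:close} and \eqref{eq:holder}, both $J_jF$ and $J_{j+1}F$ then have the properties required of $h_{a,j}$. The piece of index $l$ is $J_le_a^l=m_a^{-1/2}J_l\chi_a$.

Let $k\leq j<l$. If $a$ is alive at $j$, then $S_je_a^j=H_je_a^{j+1}$ by \eqref{eq:S}, so that
\begin{equation*}
 J_je_a^j=J_{j+1}e_a^{j+1}+J_{j+1}\big(H_je_a^{j+1}-e_a^{j+1}\big).
\end{equation*}
Now $\int\Theta_je_a^{j+1}\ud\nu_{j+1}=\sqrt{m_a}\,p_{a,j}$. By \eqref{eq:coeff} and \eqref{eq:steps}, the function $H_je_a^{j+1}-e_a^{j+1}$ is therefore a $j$-bump multiplied by $\sqrt{m_a}\,p_{a,j}/\mu(B_{a,j})$.

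If $a$ dies at $k$, the same estimate applies to $H_ke_a^{k+1}-e_a^{k+1}$, and it remains to consider the second term of \eqref{eq:g}. Here $p_{a,k}=c_{k+1}(a)$, so $0\leq\pair{e_a^{k+1}}{\hat\chi}\lesssim p_{a,k}\sqrt{m_a/m_\alpha}$. The denominator is at least one. Finally, $\sqrt{m_\alpha}\,H_k(\hat\chi+\chi_{\alpha^*}/\sqrt{m_{\alpha^*}})$ is a $k$-bump, because $m_{\alpha^*}\eqsim m_\alpha$.
\end{proof}

\begin{remark}
If $\mu$ is doubling, take $\beta$ at least as large as its doubling constant. Then $G(r)=X$ and $u_k\equiv0$, so every node dies at the next coarser generation. Each wavelet is then a single H\"older bump, supported in a ball of its own scale.
\end{remark}

\section{Kernel estimates for the wavelets}

Sums over $a$ now run over the indices of $\Psi$. We say that $(a,j)$ \emph{covers} $x$ if $p_{a,j}>0$ and $x\in B_{a,j}$. For a fixed $k$, we separate the coarse and the fine pieces:
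\begin{equation*}
 P_a:=\sum_{j\leq k}|\psi_{a,j}|,\qquad Q_a:=\sum_{j>k}|\psi_{a,j}|.
\end{equation*}
A point may lie in pieces of many generations that belong to nodes still alive at $k+1$. Part (b) of the next lemma shows that the survival factors compensate for this. Part (c) replaces the estimates on vanishing annuli in \cite{AH}.

\begin{lemma}\label{lem:sums}
For all points $x,x'$ and all generations $j,k$:
\begin{enumerate}
\item[(a)] $\sum_a\sqrt{m_a}|\psi_{a,j}(x)|\lesssim\Theta_j^*(x)$ and $\sum_a\sqrt{m_a}|\psi_{a,j}(x)-\psi_{a,j}(x')|\lesssim(d(x,x')/r_j)^\eta$.
\item[(b)] $\sum_a\sqrt{m_a}\,c_{k+1}(a)Q_a(x)\lesssim1$, the sum being over the nodes of generation larger than $k$.
\item[(c)] The sum of $m_a$ over all $a$ such that $(a,j)$ covers $x$ for some $j\geq k$ is $\lesssim V_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(a,j)$ covers $x$, then $a\in\A_j$ or $a$ is alive at $j+1$. In each case the cores are disjoint, lie in $B(x,4\rho_j)$, and have measure comparable to $m_a$. So these $m_a$ add up to $\lesssim V_j(x)$. Apply \eqref{eq:volumes} and Lemma~\ref{lem:pieces}.

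(b) Put $T_j:=\sum_{k<s<j}\Theta_s(x)$. Let $(a,j)$ cover $x$, with $j>k$. Then $|\Theta_s(x_a)-\Theta_s(x)|\lesssim r_j/r_s$, which has a bounded sum over $s<j$. Hence
\begin{equation*}
 c_{k+1}(a)\leq\prod_{k<s<j}\big(1-\Theta_s(x_a)\big)\lesssim e^{-T_j}.
\end{equation*}
For $i\geq j$ we have $e^{-T_j}\leq e^{i-j}e^{-T_i}$. By (a), the sum in (b) is thus dominated by
\begin{equation*}
 \sum_{j>k}\sum_{i\geq j}(e/4)^{i-j}\Theta_i(x)e^{-T_i}\lesssim\sum_{i>k}\big(e^{-T_i}-e^{-T_{i+1}}\big)\leq1.
\end{equation*}

(c) The nodes alive at $k$ contribute $\lesssim V_k(x)$, by the disjointness of their cores. Any other node in the sum dies at some $i\geq k$, and has $d(x,x_a)<\rho_i$. For fixed $i$ there are boundedly many possible parents $\alpha$. We claim that the children of such an $\alpha$ other than the pivot have $\sum m_a\lesssim\mu(E_i)$, where
\begin{equation*}
 E_i:=B(x,4\rho_i)\setminus B(x,r_{i+1}/16).
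\end{equation*}
If $d(x,x_{\alpha^*})<r_{i+1}/8$, their cores lie in $E_i$, being disjoint from the core of $\alpha^*$. Otherwise $E_i$ contains $B(x_{\alpha^*},r_{i+1}/16)$. The measure of this ball is comparable to $V(x_\alpha,5r_i)$, which dominates the sum over all children. This proves the claim. The annuli $E_i$ have bounded overlap, so we may sum over $i\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $k$ be the largest integer with $2\rho_k>d(x,y)$, and write $V^*:=V^*(x,d(x,y))$. Then $Q_a(x)Q_a(y)=0$ for all $a$. If $(a,j)$ covers $x$ or $y$ and $j\leq k$, then both points lie in $3B_{a,j}$, and \eqref{eq:volumes} gives
\begin{equation}\label{eq:lower}
 \mu(B_{a,j})\eqsim V_j(y)\eqsim V_j(x)\geq V^*.
\end{equation}
If $Q_a\not\equiv0$, it follows from \eqref{eq:telescope} that $P_a(x)+P_a(y)\lesssim\sqrt{m_a}\,c_{k+1}(a)/V^*$. So Lemma~\ref{lem:sums}(b) gives the required bound for $\sum_a(P_a(x)Q_a(y)+Q_a(x)P_a(y))$.

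It remains to show that $\sum_aP_a(z)^2\lesssim1/V^*$ for $z\in\{x,y\}$. Let $j(a)$ be the largest $j\leq k$ such that $(a,j)$ covers $z$, if there is one. Then $P_a(z)^2\lesssim m_a/V_{j(a)}(z)^2$. Consider a finite set of nodes with $2^s\leq V_{j(a)}(z)<2^{s+1}$, and apply Lemma~\ref{lem:sums}(c) with the least of their $j(a)$. It shows that their masses add up to $\lesssim2^s$. So all such nodes contribute $\lesssim2^{-s}$. By \eqref{eq:lower}, only values $2^s\gtrsim V^*$ occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $k$ be the largest integer with $2\rho_k>d(x,x')$. In the domain of integration, $Q_a(x)Q_a(y)=Q_a(x')Q_a(y)=0$. The integral is thus at most
\begin{equation*}
 \sum_{j\leq k}\sum_a|\psi_{a,j}(x)-\psi_{a,j}(x')|\,\|\psi_a\|_1+\sum_a\big(Q_a(x)+Q_a(x')\big)\|P_a\|_1.
\end{equation*}
By \eqref{eq:telescope}, $\|\psi_a\|_1\lesssim\sqrt{m_a}$, and $\|P_a\|_1\lesssim\sqrt{m_a}\,c_{k+1}(a)$ when $Q_a\not\equiv0$. Parts (a) and (b) of Lemma~\ref{lem:sums} complete the proof.
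\end{proof}

\section{$L^p$ theory}\label{sec:Lp}

\begin{theorem}
The basis of Theorem~\ref{thm:main} is unconditional in $L^p(\mu)$ for $1<p<\infty$. The finite sums $Tf=\sum\epsilon_\psi\pair{f}{\psi}\psi$ with $|\epsilon_\psi|\leq1$ are uniformly of weak type $(1,1)$. The bounds depend only on $p$, $N$ and the constants of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
We may ignore a constant basis function. The operator $T$ is a self-adjoint contraction of $L^2(\mu)$; let $K$ be its kernel. Take $f$ Lipschitz with bounded support, and $t>\|f\|_1/\mu(X)$, smaller $t$ being trivial.

Let $\Omega$ be the set of $x$ such that $\int_{B(x,r)}|f|\ud\mu>tV(x,10r)$ for some $r$. These radii are uniformly bounded, since the balls meet the support of $f$ and $V(x,10r)<\|f\|_1/t<\mu(X)$. For each $x\in\Omega$, choose such a radius exceeding half their supremum at $x$. By the $5r$-covering lemma, there are disjoint balls $B_i=B(y_i,s_i)$ among the chosen ones such that the $5B_i$ cover $\Omega$. Thus $\sum\mu(10B_i)\leq\|f\|_1/t$. Write $f=f_0+\sum_{i\geq1}f_i$, where the $f_i$ are restrictions of $f$ to disjoint subsets of the $5B_i$, and $f_0$ vanishes on $\bigcup5B_i$. By Lemma~\ref{lem:average}, $|f_0|\lesssim t$ almost everywhere.

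Choose a doubling ball $\tilde B_i$ centred at $y_i$, of radius at least $10s_i$, with $\mu(\tilde B_i)\leq2V^*(y_i,10s_i)$. Put $\kappa_i:=\int f_i\ud\mu$ and $\varphi_i:=\kappa_i1_{\tilde B_i}/\mu(\tilde B_i)$. If there is no such ball, put $\varphi_i:=0$. Any ball $\tilde B_j$ of no larger radius that meets $\tilde B_i$ lies in $3\tilde B_i$, and $\int_{3\tilde B_i}|f|\ud\mu\leq t\mu(30\tilde B_i)$. Hence
\begin{equation*}
 \Big\|\sum_i|\varphi_i|\Big\|_2^2\leq2\sum_i\frac{\|f_i\|_1}{\mu(\tilde B_i)}\int_{3\tilde B_i}|f|\ud\mu\leq2Dt\|f\|_1.
\end{equation*}
So Chebyshev's inequality in $L^2$ handles $f_0+\sum\varphi_i$.

It remains to prove that $\int_{X\setminus10B_i}|T(f_i-\varphi_i)|\ud\mu\lesssim\|f_i\|_1$. By (iii),
\begin{equation*}
 \int_{X\setminus10B_i}|Tf_i-\kappa_iK(\cdot,y_i)|\ud\mu+\int_{X\setminus2\tilde B_i}|T\varphi_i-\kappa_iK(\cdot,y_i)|\ud\mu\lesssim\|f_i\|_1.
\end{equation*}
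The $L^2$ bound gives $\int_{2\tilde B_i}|T\varphi_i|\ud\mu\lesssim|\kappa_i|$, and (ii) gives $\int_{2\tilde B_i\setminus10B_i}|K(\cdot,y_i)|\ud\mu\lesssim1$. If $\tilde B_i$ does not exist, then $K(\cdot,y_i)=0$ outside $10B_i$ by (ii), and the first integral above suffices.

Interpolation and duality now give uniform $L^p$ bounds. For bounded $f$ of bounded support, the expansion converges in $L^2$ and has bounded partial sums in every $L^q$, $1<q<\infty$. So it converges in $L^p$, and the span of the basis is dense there.
\end{proof}

\section{Generations adapted to a dominating function}

\subsection*{The non-homogeneous set-up}
For the rest of the paper, $\mu$ has no atoms, has full support, and is \emph{upper doubling} \cite{Hy,HYY}. This means that there is a positive Borel function $\lambda(x,r)$, non-decreasing in $r$, with
\begin{equation*}
 V(x,r)\leq\lambda(x,r)\leq C_\lambda\lambda(x,r/2),\qquad\lambda(x,r)\leq C_\lambda\lambda(y,r)\quad\text{if }d(x,y)\leq r.
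\end{equation*}
Tolsa's setting is $X=\supp\mu\subseteq\R^d$ with $\lambda=r^n$. Constants now depend only on $N$ and $C_\lambda$. For balls $B\subseteq B'$, where $B$ has centre $x$, let
\begin{equation*}
 K(B,B'):=1+\int_{2B'\setminus B}\frac{\mathrm{d}\mu(y)}{\lambda(x,d(x,y))}.
\end{equation*}
The seminorm $\|f\|_*$ of $\RBMO(\mu)$ is the infimum of the $C$ for which there are numbers $f_B$ with
\begin{equation*}
 \int_B|f-f_B|\ud\mu\leq C\mu(2B),\qquad|f_B-f_{B'}|\leq CK(B,B')\quad(B\subseteq B').
\end{equation*}
We use the following facts, from \cite{T1} in $\R^d$ and from \cite{Hy,HYY} in general. Replacing $\mu(2B)$ by $\mu(4B)$ gives an equivalent seminorm. The John--Nirenberg inequality gives $\int_B|f-f_B|^2\ud\mu\lesssim\|f\|_*^2\mu(2B)$. The atomic Hardy space $H^1(\mu)$ embeds continuously in $L^1(\mu)$, and it contains the bounded functions of bounded support and integral zero. Its dual is $\RBMO(\mu)$ modulo constants, acting on these functions by integration.

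The decisive set is
\begin{equation*}
 X_\infty:=\Big\{x\in X:\int_{B(x,1)}\frac{\mathrm{d}\mu(y)}{\lambda(x,d(x,y))}=\infty\Big\}.
\end{equation*}

\subsection*{The potential of a ball}
Let $\kappa(y,s):=s\int_s^\infty t^{-2}\lambda(y,t)^{-1}\ud t$. Then $\kappa(y,s)\eqsim1/\lambda(y,s)$ and $-1/(s\lambda(y,s))\leq\partial_s\kappa(y,s)\leq0$. Summing over dyadic annuli gives
\begin{equation}\label{eq:annuli}
 \int\frac{\mathrm{d}\mu(y)}{(r+d(x,y))\,\lambda(y,r+d(x,y))}\lesssim\frac1r.
\end{equation}
Hence, for a fixed $x_0$, the integral
\begin{equation*}
 \Phi(x,r):=c\int\big[\kappa(y,r+d(x,y))-\kappa(y,1+d(x_0,y))\big]\ud\mu(y)
\end{equation*}
converges. The function $\Phi$ is continuous and non-increasing in $r$, and for a suitable constant $c>0$,
\begin{equation}\label{eq:Phi}
 \Phi(x,r)\leq\Phi(x,2r)+1,\qquad\Phi(x',r+d(x,x'))\leq\Phi(x,r).
\end{equation}
We write $\Phi(B):=\Phi(x,r)$ for $B=B(x,r)$. The limit $\Phi_\infty\geq-\infty$ as $r\to\infty$ does not depend on $x$.

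\begin{lemma}\label{lem:K}
For $r\leq R$,
\begin{equation*}
 1+\Phi(x,r)-\Phi(x,R)\eqsim1+\int_{r\leq d(x,y)<R}\frac{\mathrm{d}\mu(y)}{\lambda(x,d(x,y))}.
\end{equation*}
Consequently $X_\infty=\{x:\Phi(x,0+)=\infty\}$, and $K(B,B')\eqsim1+|\Phi(B)-\Phi(B')|$ for $B\subseteq B'$.
\end{lemma}

\begin{proof}
Write $d=d(x,y)$ and consider $\int[\kappa(y,r+d)-\kappa(y,R+d)]\ud\mu(y)$. The region $d\geq R$ contributes $O(1)$ by \eqref{eq:annuli}. The second term contributes $O(1)$ on $d<R$, and the first does so on $d<r$. What remains is comparable to the stated integral.

For the last claim, moving the centre of $B'$ to that of $B$ changes $\Phi(B')$ by at most one. The claim follows when $r(B)\leq r(B')$. Otherwise both sides are bounded, since the annulus $2r(B')\leq d<r(B)$ is empty.
\end{proof}

For $x\in X_\infty$ and $t>\Phi_\infty$, define
\begin{equation*}
 \rho^t(x):=\sup\{r:\Phi(x,r)\geq t\}\in(0,\infty).
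\end{equation*}
Then $\Phi(x,\rho^t(x))=t$. By \eqref{eq:Phi}, $\rho^t$ is $1$-Lipschitz and $\rho^{t+1}\leq\rho^t/2$.

\begin{proposition}\label{prop:nodes}
Suppose that $\mu(X\setminus X_\infty)=0$. There is a constant $A$ and a system of nodes on $X_\infty$, with generations $\{k:kA>\Phi_\infty\}$ and with $C_0\eps\leq1/4$, such that
\begin{equation*}
 \rho_k=\rho^{kA},\qquad u_k\equiv0,\qquad|\Phi(x_\alpha,r_\alpha)-kA|\lesssim1\quad(\alpha\in\A_k).
\end{equation*}
\end{proposition}

\begin{proof}
We work in $X_\infty$ and fix $k$. The number $M=M(N)$ is specified in the last step.

\emph{Radii.} Let $r(x)$ be the largest integer power $r$ of $320$ such that
\begin{equation*}
 r\leq\rho_k(x)/(100M),\qquad V(x,10r)\leq\Gamma V(x,r/32),\qquad\Gamma:=2C_\lambda^9.
\end{equation*}
Whenever the second inequality fails, the ratio $V(x,10r)/\lambda(x,10r)$ is at least halved on passing to the next smaller power. By Lemma~\ref{lem:K}, the potential increases by a bounded amount along any run of failures. Since $\Phi(x,0+)=\infty$, the radius $r(x)$ exists, and $kA\leq\Phi(x,r(x))<kA+A_1$ for a constant $A_1$ independent of $A$. Put $\sigma_k:=\rho^{kA+A_1+10}$. Then
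\begin{equation}\label{eq:sigma}
 \sigma_k(y)\leq2^{-10}\big(r(x)+d(x,y)\big)\qquad\text{for all }x,y.
\end{equation}
A large $A$ makes $\rho_{k+1}/\sigma_k$ as small as required.

\emph{Centres.} Call $x$ maximal if there is no $y$ with $r(y)>r(x)$ and $d(x,y)<r(y)$. Starting from any $x$ and passing repeatedly to such a $y$, we always have $d(x,y)<1.01r(y)$. As $r(y)\leq(\rho_k(x)+d(x,y))/100$, the radii stay bounded, so the process stops at a maximal point. For each power $r$, choose a maximal $r$-separated set among the maximal points with $r(x)=r$. These are the points $x_\alpha$, with $r_\alpha:=r(x_\alpha)$. The balls $B(x_\alpha,2.1r_\alpha)$ cover $X_\infty$, and
\begin{equation}\label{eq:separated}
 d(x_\alpha,x_\gamma)\geq\max(r_\alpha,r_\gamma)\qquad(\alpha\neq\gamma).
\end{equation}

\emph{Cells.} By \cite[Theorem 2.2]{HK}, there are nested partitions of $X_\infty$ into cubes of size $s$, for $s$ any power of $320$, each cube lying between concentric balls of radii $s/3$ and $2s$. Let $U_\alpha$ be the union of the cubes of size $r_\alpha/320$ that meet $B(x_\alpha,2.1r_\alpha)$. Assign each $x$ to a node of largest radius with $x\in U_\alpha$, breaking ties by a fixed enumeration. Let $D_\alpha$ be the set assigned to $\alpha$. A cube of size $r/320$ meets at most one $D_\alpha$ with $r_\alpha\geq r$, because each corresponding $U_\alpha$ contains or misses it. Define
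\begin{equation*}
 C_\alpha:=B(x_\alpha,r_\alpha/2)\cup\Big(D_\alpha\setminus\bigcup_\gamma B(x_\gamma,r_\gamma/2)\Big),\qquad\theta_\alpha:=\Big(1-\frac{d(\cdot,C_\alpha)}{\sigma_k}\Big)_+.
\end{equation*}
The sets $C_\alpha\subseteq B(x_\alpha,3r_\alpha)$ partition $X_\infty$, so $u_k\equiv0$ and (N5) holds. Properties (N1), (N3) and (N4) follow from \eqref{eq:sigma} and the choice of $r_\alpha$.

\emph{Colours.} Suppose that $\theta_\alpha\theta_\gamma\not\equiv0$ and $r_\gamma\geq r_\alpha$. By \eqref{eq:sigma}, $C_\gamma$ meets $B(x_\alpha,5r_\alpha)$. This ball meets boundedly many cubes of size $r_\alpha/320$, and hence boundedly many such $D_\gamma$. If it meets $B(x_\gamma,r_\gamma/2)$, then \eqref{eq:separated} forces $r_\gamma=r_\alpha$, which again leaves boundedly many $\gamma$. So each node has fewer than $M=M(N)$ neighbours of larger or equal radius. Every finite set of nodes can be coloured greedily in order of decreasing radius, and a diagonal argument gives (N2).
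\end{proof}

\section{RBMO theory}

A node may now have infinitely many children, none of which carries a fixed fraction of its mass. So there may be no pivot, and a Haar basis on the children would lose a logarithm. The following lemma, a finite relative of Pe{\l}czy\'nski's decomposition trick, avoids the loss.

\begin{lemma}\label{lem:shift}
Let $\nu$ be a finite measure with positive masses $m_a$ on a countable set $E$. Let $\chi\in L^2(\nu)$ be a unit vector with $0\leq\chi\lesssim\nu(E)^{-1/2}$. Then $\chi^\perp$ has an orthonormal basis $(g_a)$, indexed by $E$ less one point, such that
\begin{equation*}
 \|g_a\|_1\lesssim\sqrt{m_a},\qquad\sum_a\sqrt{m_a}\,|g_a|\lesssim1.
\end{equation*}
\end{lemma}

\begin{proof}
Let $E_0=\{a_0\}$ be a point of maximal mass $m$. For $i=1,2,\ldots$, as long as the unused points have mass greater than $2^im$, choose a set $E_i$ of them with $2^im\leq\nu(E_i)\leq2^{i+1}m$. The last set $E_L$ satisfies $\nu(E)\leq6\nu(E_L)$.

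Let $\xi_i$ and $e_a$ be the normalized indicators of $E_i$ and of $\{a\}$. Let $W$ be the unitary map with $W\xi_0=\xi_L$ and $W\xi_i=\xi_{i-1}$ for $i\geq1$, which is the identity on the orthogonal complement of these vectors. Then $(We_a)_{a\neq a_0}$ is an orthonormal basis of $\xi_L^\perp$. Explicitly,
\begin{equation*}
 We_a=e_a+\sqrt{m_a/\nu(E_i)}\,(\xi_{i-1}-\xi_i)\qquad(a\in E_i,\ i\geq1),
\end{equation*}
and $We_a=e_a$ for unused points. Since $1\leq\nu(E_i)/\nu(E_{i-1})\leq4$, we get $\|We_a\|_1\leq3\sqrt{m_a}$ and $\sum_{a\neq a_0}\sqrt{m_a}|We_a|\leq4$.

Let $R$ be the reflection along $\xi_L+\chi$. It maps $\xi_L$ to $-\chi$. As $\|\xi_L+\chi\|_2^2\geq2$, it differs from the identity by a kernel of size $\lesssim1/\nu(E)$. So $g_a:=RWe_a$ has the required properties.
\end{proof}

Take the nodes of Proposition~\ref{prop:nodes}, so that $\nu_k=\sum_{\alpha\in\A_k}m_\alpha\delta_{x_\alpha}$. By Lemma~\ref{lem:mass}, Lemma~\ref{lem:shift} applies to the children of each $\alpha\in\A_k$, and gives a basis $(g_a)$ of $Y_\alpha$. Let $\Psi_k$ consist of all the resulting functions $\psi_a:=J_{k+1}H_kg_a$. We also use the \emph{scaling functions} $s_\alpha:=J_k1_{\{x_\alpha\}}$, which satisfy $\int s_\alpha\ud\mu=\|s_\alpha\|_2^2=m_\alpha$.

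If $\Phi_\infty=-\infty$, then $\mu(X)=\infty$, and $\Psi:=\bigcup_k\Psi_k$ is an orthonormal basis of $L^2(\mu)$. In this case we regard $\RBMO(\mu)$ as a space modulo constants.

If $\Phi_\infty>-\infty$, there is a first generation $k_0$, and we complete the basis with $\Psi_{k_0-1}:=\{s_\alpha/\sqrt{m_\alpha}:\alpha\in\A_{k_0}\}$. In this case we keep the constants. We add to $\|f\|_*$ the modulus of the average of $f$ over one fixed ball $B^0:=B(x_\alpha,5r_\alpha)$ with $\alpha\in\A_{k_0}$.

\begin{theorem}\label{thm:RBMO}
Suppose that $\mu(X\setminus X_\infty)=0$. The orthonormal basis $\Psi$ consists of boundedly supported functions, and for $x,y\in X_\infty$,
\begin{equation}\label{eq:regular}
 \sum_{\psi\in\Psi_k}\|\psi\|_1|\psi(x)|\lesssim1,\qquad\sum_{\psi\in\Psi_k}\|\psi\|_1|\psi(x)-\psi(y)|\lesssim4^{k-l}\quad\text{if }y\in B_l(x).
\end{equation}
The map $f\mapsto(\pair{f}{\psi})_{\psi\in\Psi}$ is an isomorphism of $\RBMO(\mu)$ onto the space of sequences with
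\begin{equation*}
 \|c\|_{\Car}:=\sup_\psi\frac{|c_\psi|}{\|\psi\|_1}+\sup_B\Big(\frac1{\mu(2B)}\sum_{\supp\psi\subseteq B}|c_\psi|^2\Big)^{1/2}<\infty,
\end{equation*}
where the sum runs over the basis functions with vanishing integral.
\end{theorem}

For Lebesgue measure on $\R^d$, the scales $\rho_k$ are constant and form a geometric sequence, so that \eqref{eq:regular} is H\"older continuity at the scale of the wavelets.

\begin{proof}
\emph{Supports.} Let $\alpha\in\A_k$, and let $\varphi$ be $s_\alpha$ or a wavelet coming from $Y_\alpha$. If $\varphi(x)\neq0$, then $B(x,\rho_k(x)/4)$ meets $B(x_\alpha,4r_\alpha)$, by locality. It follows that
\begin{equation}\label{eq:support}
 \varphi(x)\neq0\quad\Longrightarrow\quad x\in B_k(x_\alpha)\subseteq B(x,2\rho_k(x)).
\end{equation}

\emph{Size and regularity.} Let $F$ be bounded with bounded support. Since $u_k=0$, the function $S_kF$ is a combination of the $w_\alpha$ and $\chi_\alpha$ with coefficients $\lesssim\sup|F|$. Applying Lemma~\ref{lem:product} to $J_kF=J_{k+1}S_kF$ gives
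\begin{equation}\label{eq:bounded}
 |J_kF|\lesssim\sup|F|,\qquad|J_kF(x)-J_kF(y)|\lesssim4^{k-l}\sup|F|\quad(y\in B_l(x)).
\end{equation}
The finite sums $H_k\sum\pm\sqrt{m_a}\,g_a$ are uniformly bounded, by Lemma~\ref{lem:shift} and \eqref{eq:coeff}. Choosing the signs, we obtain \eqref{eq:regular} with $\sqrt{m_a}$ in place of $\|\psi_a\|_1$. The same holds for $\Psi_{k_0-1}$.

Next, for $b\in\A_k$, \eqref{eq:S} and \eqref{eq:coeff} give
\begin{equation}\label{eq:block}
 s_b=-t_bJ_{k+1}\chi_b+\sum_{\gamma\in\A_k}z_\gamma J_{k+1}w_\gamma,\qquad\sum_\gamma|z_\gamma|m_\gamma\lesssim m_b.
\end{equation}
The functions $J_{k+1}w_\gamma$ and $J_{k+1}\chi_\gamma$ are uniformly bounded and vanish outside $B(x_\gamma,5r_\gamma)$. Hence $\|s_b\|_1\lesssim m_b$. For $\psi_a\in\Psi_k$ we have
\begin{equation}\label{eq:block2}
 \psi_a=\sum_{b\in\A_{k+1}}(H_kg_a)(x_b)\,s_b,\qquad\sum_b|(H_kg_a)(x_b)|\,m_b\lesssim\sqrt{m_a}.
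\end{equation}
So $\|\psi_a\|_1\lesssim\sqrt{m_a}$. Conversely $\|\psi_a\|_1\geq1/\|\psi_a\|_\infty\gtrsim\sqrt{m_a}$. This proves \eqref{eq:regular}.

\emph{From $\RBMO$ to Carleson sequences.} Let $f$ have norm one. The bound for the sum in $\|c\|_{\Car}$ follows from Bessel's inequality applied to $(f-f_B)1_B$, and the John--Nirenberg inequality.

For $b\in\A_k$ put $B^b:=B(x_b,\rho_k(x_b))$. By \eqref{eq:steps}, the balls $B(x_\gamma,5r_\gamma)$ that occur in \eqref{eq:block} lie in $B^b$. All of them have potential $kA+O(1)$, as does $B^b$. By Lemma~\ref{lem:K} and (N4), the integral of $|f-f_{B^b}|$ over $B(x_\gamma,5r_\gamma)$ is $\lesssim m_\gamma$. Thus
\begin{equation}\label{eq:scaling}
 \int|f-f_{B^b}|\,|s_b|\ud\mu\lesssim m_b.
\end{equation}
If $\psi_a$ comes from $Y_\alpha$, the balls $B^b$ that occur in \eqref{eq:block2} lie in $B^\alpha$, and $K(B^b,B^\alpha)\lesssim1$. Since $\int\psi_a\ud\mu=0$, we get $|\pair{f}{\psi_a}|\lesssim\sqrt{m_a}$.

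If there is a first generation and $b\in\A_{k_0}$, then $B^b$ and $B^0$ lie in a common ball of potential between $\Phi_\infty$ and $\Phi_\infty+1$. By Lemma~\ref{lem:K}, $|f_{B^b}|\lesssim1$, and \eqref{eq:scaling} gives $|\pair{f}{s_b}|\lesssim m_b$.

\emph{Injectivity.} Suppose that all coefficients of $f$ vanish, and fix $x_0\in X_\infty$. If there is a first generation, \eqref{eq:support} shows that the basis functions meeting a given ball $B$ are all supported in one larger ball $B'$. Expanding $f1_{B'}$ in $L^2(\mu)$ shows that $f=0$ on $B$.

Otherwise, let $B':=B(x_0,10\rho_k(x_0))$, and expand $(f-f_{B'})1_{B'}$ in $\mathcal V_k\oplus\bigoplus_{l\geq k}\mathcal W_l$. The functions in this expansion that meet $B_k(x_0)$ are supported in $B'$. So on $B_k(x_0)$ only the scaling functions $s_b$ contribute, and their coefficients are $\lesssim\|f\|_*$ by \eqref{eq:scaling}. By \eqref{eq:bounded}, the essential oscillation of $f$ on $B_l(x_0)$ is $\lesssim4^{k-l}\|f\|_*$ for $l\geq k$. Letting $k\to-\infty$, we see that $f$ is constant.

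\emph{From Carleson sequences to $\RBMO$.} Let $\|c\|_{\Car}\leq1$, and put $f_l:=\sum_{\psi\in\Psi_l}c_\psi\psi$. By \eqref{eq:regular}, this converges absolutely and $|f_l|\lesssim1$. Let $n_l:=f_l(x_0)$ if $l<0$ and there is no first generation, and $n_l:=0$ otherwise. We define
\begin{equation*}
 f:=\sum_l(f_l-n_l).
\end{equation*}
By \eqref{eq:regular}, the part $l<0$ converges uniformly on bounded sets.

Given a ball $B$ of radius $r$, pick $z_B\in B\cap X_\infty$. Let $k=k(B)$ be the least generation with $\rho_k(z_B)\leq r$. Then $Ak(B)=\Phi(B)+O(1)$. By \eqref{eq:support}, the wavelets of generation $l>k$ that meet $B$ are supported in $2B$. So $\sum_{l>k}f_l$ converges in $L^2(B)$, with norm at most $\mu(4B)^{1/2}$. For $l\leq k$ we have
\begin{equation}\label{eq:coarse}
 |f_l(x)-f_l(z_B)|\lesssim4^{l-k}\qquad(x\in B\cap X_\infty).
\end{equation}
This is trivial for $l\geq k-2$. For smaller $l$ it follows from \eqref{eq:regular}, because then $B\subseteq B_{k-2}(z_B)$. With
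\begin{equation*}
 f_B:=\sum_l\big(1_{\{l\leq k(B)\}}f_l(z_B)-n_l\big),
\end{equation*}
we conclude that $\int_B|f-f_B|\ud\mu\lesssim\mu(4B)$. If $B\subseteq B'$, apply \eqref{eq:coarse} to $B'$ at the point $z_B$. Together with $|f_l|\lesssim1$ and Lemma~\ref{lem:K}, this gives
\begin{equation*}
 |f_B-f_{B'}|\lesssim1+|k(B)-k(B')|\lesssim K(B,B').
\end{equation*}
So $\|f\|_*\lesssim1$. If there is a first generation, then $k(B^0)-k_0\lesssim1$, so the average of $f$ over $B^0$ is bounded as well. Finally $\pair{f}{\psi}=c_\psi$, because the series converges in $L^2$ on every ball and $\psi$ has bounded support.
\end{proof}

\section{Unconditional bases in the Hardy space}

\begin{theorem}\label{thm:H1}
Let $\mu$ be a non-atomic upper doubling measure of full support on a geometrically doubling metric space. The following are equivalent:
\begin{enumerate}
\item[(a)] $\int_{B(x,1)}\lambda(x,d(x,y))^{-1}\ud\mu(y)=\infty$ for almost every $x$.
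\item[(b)] $H^1(\mu)$ has an unconditional basis.
\item[(c)] $H^1(\mu)$ has no subspace isomorphic to $L^1(0,1)$.
\end{enumerate}
If (a) holds and $\Phi_\infty=-\infty$, the wavelets of Theorem~\ref{thm:RBMO} form such a basis. If $\Phi_\infty>-\infty$, the same is true after replacing $\Psi_{k_0-1}$ by the differences $s_\alpha/m_\alpha-s_{\alpha_0}/m_{\alpha_0}$, where $\alpha_0\in\A_{k_0}$ is fixed and $\alpha\in\A_{k_0}\setminus\{\alpha_0\}$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By duality and Theorem~\ref{thm:RBMO}, a finite sum $g=\sum b_\psi\psi$ of integral zero satisfies
\begin{equation*}
 \|g\|_{H^1}\eqsim\sup\Big\{\sum_\psi|b_\psi c_\psi|:\|c\|_{\Car}\leq1\Big\}.
\end{equation*}
The right side depends only on the $|b_\psi|$. If there is a first generation, its contribution is comparable to the $\ell^1$ norm of the coefficients of the functions $s_\alpha/m_\alpha$. These coefficients add up to zero, so the one at $\alpha_0$ is controlled by the others. In both cases, the stated system is therefore unconditional.

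If $f\in\RBMO(\mu)$ annihilates the system, then all coefficients of $f$ vanish after a constant is subtracted. So $f$ is constant, and the system is complete by the Hahn--Banach theorem.

(b)$\Rightarrow$(c). By Pe{\l}czy\'nski's theorem \cite[Proposition 1.d.1]{LT}, $L^1(0,1)$ does not embed in a space with an unconditional basis.

(c)$\Rightarrow$(a). If (a) fails, there is a ball $B$ and a Borel set $E\subseteq B$ of positive measure on which $\Phi(x,0+)$ is bounded above. By Lemma~\ref{lem:K}, $K(B(x,r),2B)\leq C_E$ for $x\in E$ and all small $r$. Let $\|f\|_*\leq1$, let $F\subseteq E$ be closed, and let $\{y_i\}$ be a maximal $r$-separated subset of $F$. Then
\begin{equation*}
 \int_F|f-f_{2B}|\ud\mu\lesssim C_E\sum_iV(y_i,2r)\lesssim C_E\,\mu(F^{2r}).
\end{equation*}
As $r\to0$, $\mu(F^{2r})\to\mu(F)$. Since $F$ is arbitrary, $|f-f_{2B}|\lesssim C_E$ almost everywhere on $E$. By duality, the norms of $H^1(\mu)$ and $L^1(\mu)$ are equivalent on bounded functions of integral zero carried by $E$. Thus $H^1(\mu)$ contains a closed hyperplane of $L^1(E,\mu)$. As $\mu$ has no atoms, this hyperplane contains a copy of $L^1(0,1)$.
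\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} P.~Auscher and T.~Hyt\"onen, Orthonormal bases of regular wavelets in spaces of homogeneous type, \emph{Appl. Comput. Harmon. Anal.} 34 (2013), 266--296.

\bibitem{Ca} L.~Carleson, An explicit unconditional basis in $H^1$, \emph{Bull. Sci. Math.} 104 (1980), 405--416.

\bibitem{Co} J.~M. Conde-Alonso, BMO from dyadic BMO for nonhomogeneous measures, \emph{Publ. Mat.} 64 (2020).

\bibitem{CP} J.~M. Conde-Alonso and J.~Parcet, Nondoubling Calder\'on--Zygmund theory: a dyadic approach, \emph{J. Fourier Anal. Appl.} 25 (2019).

\bibitem{DM} G.~David and P.~Mattila, Removable sets for Lipschitz harmonic functions in the plane, \emph{Rev. Mat. Iberoamericana} 16 (2000), 137--215.

\bibitem{GS} M.~Girardi and W.~Sweldens, A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces, \emph{J. Fourier Anal. Appl.} 3 (1997), 457--474.

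\bibitem{Hy} T.~Hyt\"onen, A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa, \emph{Publ. Mat.} 54 (2010), 485--504.

\bibitem{HK} T.~Hyt\"onen and A.~Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012), 1--33.

\bibitem{HT} T.~Hyt\"onen and O.~Tapiola, Almost Lipschitz-continuous wavelets in metric spaces via a new randomization of dyadic cubes, \emph{J. Approx. Theory} 185 (2014), 12--30.

\bibitem{HYY} T.~Hyt\"onen, Da.~Yang and Do.~Yang, The Hardy space $H^1$ on non-homogeneous metric spaces, \emph{Math. Proc. Cambridge Philos. Soc.} 153 (2012), 9--31.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{Ma} B.~Maurey, Isomorphismes entre espaces $H_1$, \emph{Acta Math.} 145 (1980), 79--120.

\bibitem{Mu} P.~F.~X. M\"uller, The Banach space $H^1(X,d,\mu)$, I and II, \emph{Math. Ann.} 303 (1995).

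\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, The $Tb$-theorem on non-homogeneous spaces, \emph{Acta Math.} 190 (2003), 151--239.

\bibitem{T1} X.~Tolsa, BMO, $H^1$, and Calder\'on--Zygmund operators for non doubling measures, \emph{Math. Ann.} 319 (2001), 89--149.

\bibitem{T2} X.~Tolsa, Littlewood--Paley theory and the $T(1)$ theorem with non-doubling measures, \emph{Adv. Math.} 164 (2001), 57--116.

\bibitem{T3} X.~Tolsa, A proof of the we $(1,1)$ inequality for singular integrals with non doubling measures based on a Calder\'on--Zygmund decomposition, \emph{Publ. Mat.} 45 (2001), 163--174.

\bibitem{Va} P.~P. Vaidyanathan, \emph{Multirate Systems and Filter Banks}, Prentice Hall, 1993.

\bibitem{Wo} P.~Wojtaszczyk, The Franklin system is an unconditional basis in $H_1$, \emph{Ark. Mat.} 20 (1982), 293--300.

\end{thebibliography}

\end{document}
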